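\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}

\title{Strong L-spaces, torsion, and symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A rational homology 3-sphere is a strong $L$-space if it has a Heegaard diagram with only $|H_1|$ Floer generators. We show that the Turaev torsion places exact local constraints on every such diagram, whatever its genus. When the manifold has enough symmetry, these constraints cannot be met. It follows that Agol's chainmail $L$-spaces are not all strong, and that neither the Weeks manifold nor the Seifert--Weber space is strong. These results support an affirmative answer to the question of Greene and Levine, whether every strong $L$-space is the double branched cover of an alternating link, but do not settle it.
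\end{abstract}
\maketitle

\section{Introduction}

\subsection{$L$-spaces that are not strong}
A \emph{generator} of a Heegaard diagram is a set of intersection points containing exactly one point on each curve. A diagram of a rational homology sphere $Y$ has at least $|H_1(Y)|$ generators. It is \emph{strong} when equality holds, and then $Y$ is a \emph{strong $L$-space} \cite{LL}. Double branched covers of non-split alternating links are strong \cite{Gr}, and Greene and Levine ask whether there are any other examples \cite[Question 1.2]{GL}.

The obvious place to look for one is among Agol's \emph{chainmail $L$-spaces}. Given a connected plane graph, put an unknot around each vertex and join these by one clasp for each edge, so that the link is alternating and each clasp contributes $-1$ to the linking number. Integer surgery on this link is an $L$-space if each coefficient is at least the valence of its vertex and some coefficient is larger \cite{Ag}. When the vertices with larger coefficients lie on a common face, the result is the double branched cover of an alternating link \cite{OS}, and so is strong. We show that this does not extend to the whole family. Let $C$ be the chainmail $L$-space of the planar graph $K_4$ with all four coefficients equal to $4$.

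\begin{theorem}\label{thm:main}
Not every chainmail $L$-space is strong. Specifically, $C$ is not a strong $L$-space. Neither is the Seifert--Weber dodecahedral space or the Weeks manifold.
\end{theorem}

The last two manifolds are hyperbolic $L$-spaces; for the Seifert--Weber space see \cite{LiLi}. Two earlier methods for showing that an $L$-space is not strong appear in \cite{GL}. First, a strong $L$-space with $|H_1|\le 8$ is a connected sum of lens spaces. Second, there are only finitely many strong $L$-spaces with a given $|H_1|$. The latter shows that all but finitely many of the hyperbolic examples in \cite{GW} fail to be strong, without saying which. As far as we know, Theorem~\ref{thm:main} gives the first explicit hyperbolic $L$-spaces that are not strong, and the first chainmail ones.

Both $C$ and the Seifert--Weber space are ruled out by their symmetries alone.

\begin{theorem}\label{thm:sym}
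Suppose $H_1(Y)\cong(\Z/5)^3$, and that the automorphisms of $H_1(Y)$ induced by diffeomorphisms of $Y$ include a copy of $S_5$. Then $Y$ is not a strong $L$-space.
\end{theorem}

\subsection{Random generators and torsion}
Choose a generator of a strong diagram uniformly at random. We compute in two ways the probability that it contains one or two given points. One computation uses the inverse of the intersection matrix, as in Kenyon's work on dimers \cite{Ke}. The other uses the Turaev torsion \cite{Tu}, which does not depend on the diagram. The formula for torsion in terms of minors is classical, and is used to compute invariants of double branched covers in \cite{Gr,GW}. Here we read it backwards, as a constraint on an unknown diagram. The comparison is Theorem~\ref{thm:local}, which applies to all strong diagrams.

\subsection{What remains open}
Theorem~\ref{thm:main} eliminates natural candidates for a counterexample to the question of Greene and Levine, and Corollary~\ref{cor:exp} answers that question when $2H_1(Y)=0$. We do not answer it in general, nor do we determine exactly which chainmail $L$-spaces are strong.

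\section{Local constraints on strong diagrams}

Let $Y$ be an oriented rational homology sphere and $H=H_1(Y)$. For a function $f$ on $H$, write $\Delta_hf(s)=f(s+h)-f(s)$. We regard the Turaev torsion as a function $t\colon H\to\Q$ with sum zero, defined up to sign and translation. For each nontrivial character $\chi$, the sum $\hat t(\chi)=\sum_s t(s)\chi(s)$ is the Reidemeister torsion of $Y$ at $\chi$, taken to be zero if the twisted complex is not acyclic. The function
\[
V(h)=\sum_{s\in H}\big(\Delta_ht(s)\big)^2
\]
does not depend on the choice of $t$.

Let $(S,\alpha,\beta)$ be a strong diagram of $Y$, and orient $S$. For an intersection point $y$, let $p_y$ be the proportion of generators containing $y$. These numbers sum to $1$ along each curve.

In the maximal abelian cover of $Y$, fix lifts $D_0$ and $D_3$ of the $0$-handle and the $3$-handle. Each region $z$ of $S\setminus(\alpha\cup\beta)$ has one lift lying on $D_3$. This lift lies on a translate $\ell(z)D_0$, which defines a label $\ell(z)\in H$. Crossing a given curve in a given direction always changes the label by the same element. We call this element, up to sign, the \emph{class} of the curve.

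Near an intersection point $y$, we draw $S$ with the $\beta$ curve horizontal and the $\alpha$ curve vertical, respecting the orientation. This picture is unique up to a half turn. The \emph{steps} $(a,b)$ at $y$ are the changes in label on moving east across $\alpha$ and north across $\beta$. We extend the picture along both curves, so that $y$ has a neighboring intersection point in each of the four directions.

\begin{theorem}\label{thm:local}
For one of the two choices of sign of $t$, the following hold at every intersection point $y$, with steps $(a,b)$.
\begin{enumerate}
\item The function $p_y+\Delta_a\Delta_bt$ takes only the values $0$ and $1$.
\item Let the eastern neighbor of $y$ have steps $(a',b)$, and let its northern or southern neighbor have steps $(a,b')$. Set $\delta=-1$ for the northern neighbor and $\delta=1$ for the southern one. Then
\[
\Delta_a\Delta_{\delta b}\Delta_{a'}\Delta_{\delta b'}V(0)=2|H|\,p_y\,c
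\]
for some $c\in\Q$ such that $c+\Delta_{a'}\Delta_{b'}t$ is integer valued.
\end{enumerate}
If the orientation of $S$ is reversed, these statements hold with $-t$ in place of $t$.
\end{theorem}

\begin{proof}
Coorient the curves, and let $a_i$ and $b_j$ be the changes in label on crossing $\alpha_i$ and $\beta_j$ positively. For $y\in\alpha_i\cap\beta_j$, let $\epsilon_y$ be the sign of the frame formed by the two coorientations. Let $\ell_y$ be the label of the corner at $y$ on the negative side of both curves. Write $[h]$ for $h$ viewed in $\Z[H]$, and put $N=\sum_h[h]$.

Choose the lifts of the curves whose negative sides lie on $D_0$ and $D_3$ respectively. Up to overall signs, the boundary maps of the cover are then
\[
\partial_1=([a_i]-1)_i,\qquad
\partial_2=\widehat K=\Big(\sum_{y\in\alpha_i\cap\beta_j}\epsilon_y[\ell_y]\Big)_{ij},\qquad
\partial_3=([b_j]-1)_j .
\]
The augmentation of $\widehat K$ is the intersection matrix $K$, and $\det K=\eta|H|$ with $\eta=\pm1$.

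At a nontrivial character $\chi$, both $\partial_1$ and $\partial_3$ are nonzero, so $\chi(\widehat K)$ is singular. Hence $\eta\det\widehat K=N$. The terms of this determinant correspond to the generators, and they all have sign $\eta$ because the diagram is strong. Therefore, for each $s\in H$, there is exactly one generator $x(s)$ with $\sum_{y\in x(s)}\ell_y=-s$.

Let $C_{ij}$ be the $(i,j)$ cofactor of $\widehat K$. If $\chi(\widehat K)$ has corank one, then the twisted complex is acyclic and $\chi(C_{ij})$ equals $(\chi(a_i)-1)(\chi(b_j)-1)$ times its torsion, up to a sign independent of $i$, $j$ and $\chi$. If the corank is larger, both sides vanish. So for a suitable representative $T\in\Q[H]$ of the torsion,
\begin{equation}\label{eq:cof}
\eta\,C_{ij}=c_{ij}N+([a_i]-1)([b_j]-1)\,T,\qquad c_{ij}=(K^{-1})_{ji}.
\end{equation}
Let $t(s)$ be the coefficient of $[-s]$ in $T$. By the duality theorem for torsion \cite{Tu}, this is again a representative of the torsion. Since $C_{ij}\in\Z[H]$, the function $c_{ij}+\Delta_{a_i}\Delta_{b_j}t$ is integer valued for all $i$ and $j$.

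The terms of $\eta\det\widehat K$ that involve $y$ sum to $\eta\,\epsilon_y[\ell_y]C_{ij}$. Thus $p_y=\epsilon_yc_{ij}$, and the indicator function of the event $y\in x(s)$ is
\begin{equation}\label{eq:ind}
f_y(s)=p_y+\epsilon_y\Delta_{a_i}\Delta_{b_j}t(s+\ell_y)=p_y+\Delta_a\Delta_bt(s+z),
\end{equation}
where $z$ is the label of the southwest corner at $y$. This proves (1).

For (2), let $y'\in\alpha_k\cap\beta_j$ be the eastern neighbor and $y''\in\alpha_i\cap\beta_l$ the other neighbor. Suppose first that $y'\ne y''$. By Jacobi's formula for the minors of $K^{-1}$, the proportion of generators containing both is
\[
\epsilon_{y'}\epsilon_{y''}(c_{kj}c_{il}-c_{kl}c_{ij}).
\]
This is valid, with value zero, also when $k=i$ or $l=j$. So $f_{y'}$ and $f_{y''}$ have covariance $-p_yc$, where $c=\epsilon_y\epsilon_{y'}\epsilon_{y''}c_{kl}$. If we write $a'=\mu a_k$ and $b'=\nu b_l$, with the signs $\mu,\nu$ given by the coorientations, then $\mu\nu=\epsilon_y\epsilon_{y'}\epsilon_{y''}$. Hence $c+\Delta_{a'}\Delta_{b'}t$ is integer valued. If $y'=y''$, this point lies on $\alpha_i\cap\beta_j$, so $p_{y'}=p_y$. The covariance then gains a term $p_y$, and we replace $c$ by $c-1$.

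We now compute the same covariance from \eqref{eq:ind}. For any two combinations $\sum\lambda_r[P_r]$ and $\sum\lambda'_q[P'_q]$ whose coefficients each sum to zero,
\begin{equation}\label{eq:polar}
\sum_s\Big(\sum_r\lambda_rt(s+P_r)\Big)\Big(\sum_q\lambda'_qt(s+P'_q)\Big)
=-\frac12\sum_{r,q}\lambda_r\lambda'_qV(P_r-P'_q).
\end{equation}
The southwest corner of $y'$ has label $z+a$. That of $y''$ has label $z+b$ in the northern case and $z-b'$ in the southern case. For the corresponding combinations,
\[
\sum_{r,q}\lambda_r\lambda'_q[P_r-P'_q]=([a]-1)([\delta b]-1)([a']-1)([\delta b']-1).
\]
So the covariance is $-\frac1{2|H|}\Delta_a\Delta_{\delta b}\Delta_{a'}\Delta_{\delta b'}V(0)$, which proves (2).

Neither statement is affected by translating $t$. Reversing the orientation of $S$ exchanges north and south and replaces $b$ by $-b$. The last claim follows because $\Delta_a\Delta_{-b}(-t)$ is a translate of $\Delta_a\Delta_bt$.
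\end{proof}

Call a strong diagram \emph{reduced} if $p_y>0$ for all $y$ and each curve has at least three intersection points. We use the following result.

\begin{lemma}[{\cite[\S4]{GL}}]\label{lem:GL}
Every strong $L$-space has a strong diagram that is a connected sum of a reduced diagram, possibly of genus zero, and some copies of the genus one diagram of $\mathbb{RP}^3$.
\end{lemma}

\begin{corollary}\label{cor:exp}
If $eH=0$, then each curve of a reduced diagram has at most $e$ intersection points. In particular, a strong $L$-space with $2H=0$ is a connected sum of copies of $\mathbb{RP}^3$.
\end{corollary}

\begin{proof}
The matrix $eK^{-1}$ is integral, so $p_y\ge 1/e$ for all $y$. For $e=2$, the reduced summand in Lemma~\ref{lem:GL} therefore has no curves.
\end{proof}

\section{Homology of exponent five}

From now on $Y$ is a strong $L$-space with $H\ne0$ and $5H=0$. By Lemma~\ref{lem:GL}, we may fix a reduced diagram of $Y$.

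We need two standard facts from \cite{Tu}. First, since $|H|$ is odd, there is a unique self-conjugate Euler structure. The corresponding translate of $t$ is even and is invariant under orientation-preserving diffeomorphisms. Second, $\Delta_g\Delta_ht$ is congruent modulo $\Z$ to the linking number of $g$ and $h$, up to an overall sign.

Take this translate, with the sign given by Theorem~\ref{thm:local}, and set
\[
n=-5\big(t-t(0)\big),\qquad \sigma(h)=\frac1{10}\sum_s\big(\Delta_hn(s)\big)^2=\frac52V(h).
\]
Then $\Delta_g\Delta_hn\equiv B(g,h)\pmod5$ for a nondegenerate symmetric form $B$ on the $\F_5$-vector space $H$. Put $Q(h)=B(h,h)/2\in\F_5$. The difference $n-Q$ is an even homomorphism $H\to\Q/5\Z$, so it vanishes. Thus $n$ is integer valued and $n\equiv Q\pmod 5$. We may replace $(n,Q)$ by $(-n,-Q)$ by reversing the orientation of $S$, and we call this \emph{changing sign}.

The \emph{weight} of a point $y$ is $w=5p_y$. Write
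\[
\Phi(h_1,h_2,h_3,h_4)=\Delta_{h_1}\Delta_{h_2}\Delta_{h_3}\Delta_{h_4}\sigma(0).
\]
Theorem~\ref{thm:local} and the definitions give four properties.
\begin{itemize}
\item[(A)] Each curve has at least three points, whose weights are positive integers with sum $5$. So all weights are at most $3$, and each curve has a point of weight $1$.
\item[(B)] The eastward steps around a $\beta$ curve sum to zero, as do the northward steps around an $\alpha$ curve.
\item[(C)] At a point of weight $w$ with steps $(a,b)$, the function $\Delta_a\Delta_bn$ takes values in $\{w,w-5\}$. In particular $B(a,b)=w$.
\item[(D)] In the setting of Theorem~\ref{thm:local}(2), if $y$ has weight $w$, then
\[
\Phi(a,\delta b,a',\delta b')=\tfrac15|H|\,w\,m
\]
for an integer $m\equiv B(a',b')\pmod 5$.
\end{itemize}
We will also use the following case of \eqref{eq:polar}. For any function $f$ on $H$, with $\|f\|^2=\sum_sf(s)^2$,
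\begin{equation}\label{eq:var}
\|\Delta_a\Delta_bf\|^2=2\|\Delta_af\|^2+2\|\Delta_bf\|^2-\|\Delta_{a+b}f\|^2-\|\Delta_{a-b}f\|^2 .
\end{equation}

\section{Manifolds with $S_5$ symmetry}

In this section we prove Theorem~\ref{thm:sym} and then apply it. Suppose that $Y$ satisfies its hypotheses and is strong.

An automorphism of $\F_5^3$ that negates $B$ has determinant whose square is $-1$, so it is not an involution. Hence the transpositions in $S_5$ are induced by orientation-preserving maps, and $S_5\times\{\pm1\}$ preserves $n$ and $Q$. This group has order $240$, so it is the whole orthogonal group of $Q$. By Witt's theorem there is a function $\varphi\colon\F_5\to\Z$ with $\varphi(c)\equiv c$ and
\[
n(s)=\varphi(Q(s))\quad\text{for all } s\ne0 .
\]

If $Q(h)\neq0$, the plane $h^\perp$ is either anisotropic or hyperbolic. In the first case $Q$ takes the value $0$ once on $h^\perp$ and each other value six times. In the second case these counts are nine and four. The plane is anisotropic for exactly one of the two square classes of $Q(h)$. Say that $Q$ has \emph{type I} if this class is $\{\pm1\}$, and \emph{type II} otherwise. These are the two isometry classes of nondegenerate ternary forms, and $-Q$ has the same type as $Q$.

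Theorem~\ref{thm:sym} is the combination of the next two lemmas.

\begin{lemma}\label{lem:torsion}
After possibly changing sign, $Q$ has type I, the class of every curve has $Q=1$, and for $h\ne0$ the function $\sigma$ is given by
\[
\begin{array}{c|ccccc}
Q(h)&1&2&3&4&0\\\hline
\sigma(h)&32&49&46&53&55
\end{array}
\]
\end{lemma}

\begin{lemma}\label{lem:nodiagram}
No reduced diagram satisfies the conclusions of Lemma~\ref{lem:torsion}.
\end{lemma}

\begin{proof}[Proof of Lemma~\ref{lem:torsion}]
Let $(a,b)$ be the steps at a point of weight $1$. Then $B(a,b)=1$, and $\Delta_a\Delta_bn$ takes values in $\{1,-4\}$.

\smallskip
\emph{Step 1: $\varphi(c+1)-\varphi(c)\in\{1,-4\}$ for all $c$.}
Consider the affine plane $\Pi=\{v:B(v,a)=1-Q(a)\}$. For $v\in\Pi$ and $s=v-b$ we have $Q(s+a)=Q(s)$ and $Q(v+a)=Q(v)+1$. Unless one of $s$, $s+a$, $v$, $v+a$ is zero, it follows that
\[
\Delta_a\Delta_bn(s)=\varphi(Q(v)+1)-\varphi(Q(v)).
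\]
If $Q(a)=0$, two points $v$ are excluded, but $Q$ takes each value five times on $\Pi$. If $Q(a)\ne0$, then $Q|_\Pi$ is a translate of $Q|_{a^\perp}$ plus a constant, so it takes every value. The only excluded points are then $v=0$ when $Q(a)=1$ and $v=-a$ when $Q(a)=-1$. A value of $c$ is lost only in type I: it is $c=0$ if $Q(a)=1$, and $c=-1$ if $Q(a)=-1$.

The same argument applies with $a$ and $b$ exchanged. After changing sign, the only remaining case is type I with $Q(a)=Q(b)=1$ and $c=0$. Here $a$ and $b$ span an anisotropic plane, so its orthogonal line contains vectors $e$ with $Q(e)=1$ and with $Q(e)=-1$. At $s=2a+2b+e$,
\[
\Delta_a\Delta_bn(s)=2\varphi(2+Q(e))-2\varphi(4+Q(e)).
\]
This is even, so it equals $-4$. Hence $\varphi(0)=\varphi(3)+2=\varphi(1)+4$, as required.

\smallskip
\emph{Step 2: the possible functions $\varphi$.}
By Step 1, the values of $\varphi$ are five consecutive integers. Put $u_c=\varphi(c)-\varphi(0)$. After changing sign, $(u_1,\dots,u_4)$ is one of the three vectors in the table below. We now fix the sign for good.

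Let $n'=\varphi\circ Q$, which agrees with $n$ except possibly at $0$. For $h\ne0$ with $Q(h)=c$, put $r_c=\|\Delta_hn'\|^2/50$. The sum of $(\varphi(c_1)-\varphi(c_2))^2$ over all $(c_1,c_2)\in\F_5^2$ is $100$. If $c=0$, then $(Q(s),Q(s+h))$ takes each pair of distinct values five times, so $r_0=10$.

If $c\ne0$, write $s=xh+v$ with $v\in h^\perp$. The map $(x,Q(v))\mapsto(Q(s),Q(s+h))$ is a bijection of $\F_5^2$. Each line with $Q(v)=0$ contributes $2R_c$ to $\|\Delta_hn'\|^2$, where $R_c=u_c^2+(u_c-u_{-c})^2$. So $50r_c=600-10R_c$ if $h^\perp$ is anisotropic, and $50r_c=400+10R_c$ otherwise. This gives the following values of $(r_1,r_2,r_3,r_4)$.
\[
\begin{array}{c|cc}
(u_1,u_2,u_3,u_4)&\text{type I}&\text{type II}\\\hline
(-4,-3,-2,-1)&(7,10,9,10)&(13,10,11,10)\\
(1,-3,-2,-1)&(11,10,9,11)&(9,10,11,9)\\
(1,2,-2,-1)&(11,12,12,11)&(9,8,8,9)
\end{array}
\]

\smallskip
\emph{Step 3: only the first entry occurs.}
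Let $(a,b)$ be the steps at any point of weight $1$. The function $\Delta_a\Delta_bn'$ has sum zero, is congruent to $1$ modulo $5$, and is at most $8$ in absolute value. So its values $v$ lie in $\{-4,1,6\}$. Summing $(v-1)(v+4)$ over $H$ gives
\[
F:=\|\Delta_a\Delta_bn'\|^2/50=10+k,
\]
where $k$ is the number of points with value $6$. By (C), such points lie in $\{0,-a,-b,-a-b\}$.

If $a=\pm b$, then \eqref{eq:var} gives $F\ge28-13=15$, which is impossible. So these four points are distinct. Put $\kappa=n(0)-n'(0)$. The function $\Delta_a\Delta_b(n-n')$ equals $\kappa$ at $0$ and $-a-b$, and equals $-\kappa$ at $-a$ and $-b$. It must be negative wherever the value $6$ occurs, so $k\le2$. With $d=Q(a)+Q(b)$, we obtain
\[
F=2r_{Q(a)}+2r_{Q(b)}-r_{d+1}-r_{d-1}\le12 .
\]

Now $F$ is at least four times the smallest of $r_0,\dots,r_4$ minus the two largest. This bound exceeds $12$ for every entry of the table except the first one of type I. For that entry, $F\le12$ forces $r_{Q(a)}+r_{Q(b)}\le16$. The choice $\{Q(a),Q(b)\}=\{1,3\}$ gives $F=13$, so $Q(a)=Q(b)=1$. By (A), the class of every curve has $Q=1$.

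Finally, $\Delta_a\Delta_bn'$ equals $6$ at $0$ and $-4$ at $-a$, so (C) forces $\kappa=-5$. Thus $\varphi(c)=c$ for $c=1,\dots,4$, and $\varphi(0)=5$. Correcting the two terms that involve the origin gives
\[
10\,\sigma(h)=50r_c+2\varphi(c)^2-2(5-\varphi(c))^2,
\]
which is the table in the statement.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nodiagram}]
We use the following model for the form of type I. Take the vectors in $\Z^5$ with coordinate sum zero, modulo those whose coordinates are all congruent mod $5$, and let $B$ be the dot product mod $5$. This has type I because $(e_1-e_2)^\perp$ is spanned by $e_3-e_4$ and $e_4-e_5$ and is anisotropic. A form of type I has $20$ vectors with $Q=1$, so these are the roots $e_{ij}=e_i-e_j$. All steps are therefore roots. By (C), a point of weight $2$ has $a=b$, and a point of weight $3$ has $a=-b$.

\smallskip
\emph{Step 1: every point has weight $1$.}
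Suppose a curve with class $\pm b$ had weights $2,2,1$. By (B), its third step would be $\pm2b$, which is not a root. So all four neighbors of a point of weight $2$ or $3$ have weight $1$.

Apply (D) with the southern neighbor if the weight is $2$, and with the northern neighbor if it is $3$. We obtain roots $u=a'$ and $v=\delta b'$ with $u\cdot b=v\cdot b=1$ such that, respectively,
\[
50\mid\Phi(b,b,u,v)\qquad\text{or}\qquad75\mid\Phi(-b,-b,u,v).
\]
Put $E^\pm=\Delta_{\pm b}\Delta_{\pm b}\sigma$, so that
\[
\Phi(\pm b,\pm b,u,v)=E^\pm(u+v)-E^\pm(u)-E^\pm(v)+E^\pm(0).
\]
Lemma~\ref{lem:torsion} gives $E^\pm(0)=-11$, $E^+(u)=E^+(v)=-11$ and $E^-(u)=E^-(v)=14$.

Let $q=Q(u+v)=2+u\cdot v\in\{1,2,3,4\}$. For $j=-2,-1,0,1,2$, the values of $Q(u+v+jb)$ are $q,\,q-1,\,q,\,q+3,\,q+3$. Pairing with $b$ shows that none of these vectors is zero, except for $u+v-b$ when $q=1$. We obtain
\[
\begin{array}{c|rrrr}
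q&1&2&3&4\\\hline
E^+(u+v)&-21&-6&14&4\\
\Phi(b,b,u,v)&-10&5&25&15\\
E^-(u+v)&64&34&-6&14\\
\Phi(-b,-b,u,v)&25&-5&-45&-25
\end{array}
\]
Neither divisibility holds, so all weights are $1$ and each curve has five points.

\smallskip
\emph{Step 2: most arcs are constant.}
At each point we now have $a\cdot b=1$, so the roots $a$ and $b$ share exactly one index. Call it the \emph{pivot} of the point. The intersection points cut the curves into arcs, and we call an arc \emph{constant} if its two ends have the same pivot.

Consider a $\beta$ curve, say with $b=e_{12}$. Suppose $k$ of its eastward steps have the form $e_{1j}$ and the other $5-k$ have the form $e_{j2}$, where $j\ge3$. By (B), all coordinates of their sum are congruent to $k$. If $k=2$, the last three coordinates lie in $[-2,3]$, so they all equal $2$. But they must add up to $1$. The case $k=3$ is symmetric. So at least four of the five points share a pivot, and at least three of the five arcs are constant. The same holds for $\alpha$ curves.

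\smallskip
\emph{Step 3: at most half of the arcs are constant.}
We claim that the arcs leaving a point to the east and to the north are never both constant. After a half turn, the same is then true of west and south. So at most two of the four arc ends at each point are constant, contradicting Step 2.

Suppose both arcs are constant. After permuting indices and possibly negating all vectors, we have $a=e_{13}$, $b=e_{12}$, $a'=e_{1j}$ and $b'=e_{1k}$, with $j\ne2$ and $k\ne3$. Let
\[
G(h)=\Delta_a\Delta_{-b}\sigma(h)=\sigma(h+e_{23})-\sigma(h+e_{13})-\sigma(h+e_{21})+\sigma(h).
\]
By Lemma~\ref{lem:torsion},
\begin{gather*}
G(0)=-32,\qquad G(e_{13})=G(e_{21})=G(e_{23})=-7,\\
G(e_{14})=G(e_{41})=G(e_{51})=3,\qquad G(e_{43})=G(e_{24})=G(e_{54})=-17 .
\end{gather*}
We have $\Phi(a,-b,a',-b')=G(e_k-e_j)-G(e_{1j})-G(e_{k1})+G(0)$. Up to exchanging $4$ and $5$, its values are
\[
\begin{array}{c|ccccc}
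(j,k)&(3,2)&(3,4)&(4,2)&(4,4)&(4,5)\\\hline
\Phi&-25&-45&-45&-70&-55
\end{array}
\]
By (D), $\Phi=25m$ with $m\equiv a'\cdot b'\pmod5$. Only the first value is divisible by $25$, and there $m=-1$ while $a'\cdot b'=1$. This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the Seifert--Weber space and for $C$]
A representation of $S_5$ is faithful as soon as $A_5$ acts nontrivially. By Theorem~\ref{thm:sym}, it suffices to find such a representation on $H_1\cong(\Z/5)^3$ that is induced by diffeomorphisms.

The Seifert--Weber space has $H_1\cong(\Z/5)^3$ and isometry group $S_5$ \cite{Me}. The subgroup $A_5$ is the rotation group of the dodecahedron. Homology is generated by the loops dual to the twelve faces, and opposite faces give opposite classes. Since $A_5$ is transitive on the faces, a trivial action would force $2H_1=0$.

The linking matrix for $C$ is $5I-J$, where $J$ is the $4\times4$ matrix of ones, so $H_1(C)\cong(\Z/5)^3$. Undo each of the six clasps by blowing up a $(-1)$-framed circle, and blow up a $(-1)$-framed meridian of each component. The four original components become a $0$-framed unlink bounding disjoint discs in the projection sphere. The ten new circles can be taken symmetric under reflection in that sphere.

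Surgery on the unlink gives the double of $W$, where $W$ is $S^3$ minus five balls. Four components of $\partial W$ come from the discs, and the fifth comes from their complement. The ten circles are the doubles of ten arcs in $W$. These arcs form the cone on the planar graph $K_4$, which is the $1$-skeleton of the boundary of the $4$-simplex. All framings of an arc double to the same framing of the circle, and $C$ is obtained by $(-1)$-surgery relative to these framings.

Now $S_5$ acts on $W$ preserving the arcs, with odd permutations reversing orientation. Compose the odd permutations with the reflection of the double. This gives an orientation-preserving action on the double that preserves the framed link. Each element extends over $C$, and we obtain a representation of $S_5$ on $H_1(C)$. This homology group is generated by the meridians and longitudes of the ten circles. Every edge of the simplex is reversed by some even permutation, so a trivial action of $A_5$ would again force $2H_1=0$.
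\end{proof}

\section{The Weeks manifold}

Let $Y$ be the Weeks manifold. It is obtained by surgery with coefficients $5$ and $5/2$ on the Whitehead link, so $H\cong\F_5^2$. It is also the $3$-fold cyclic branched cover of the knot $5_2$ \cite{MV}. Suppose that $Y$ is strong, and keep the notation of Section~3. As before, the proof has two parts.

\begin{lemma}\label{lem:wtorsion}
The form $Q$ is anisotropic. After possibly changing sign, $n(h)$ is the representative of $Q(h)$ in $\{0,\dots,4\}$, and $\sigma(h)=5+n(h)$ for $h\ne0$.
\end{lemma}

\begin{lemma}\label{lem:wweights}
Every point of a reduced diagram of $Y$ has weight $1$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main} for the Weeks manifold]
Let $g$ be the genus of a reduced diagram. By Lemma~\ref{lem:wweights}, the matrix of geometric intersection numbers has all row and column sums equal to $5$. Its permanent is the number of generators, which is $25$. The van der Waerden bound \cite{Eg} gives $25\ge5^gg!/g^g$, so $g\le2$. A manifold with a strong diagram of genus at most two is not hyperbolic \cite[Theorem 1.6]{GL}, which is a contradiction.
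\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wtorsion}]
The deck transformation $\rho$ satisfies $1+\rho+\rho^2=0$ on $H$, so it has order $3$ and no eigenvector. The orthogonal group of the hyperbolic plane over $\F_5$ has order $8$, so $Q$ is anisotropic. The group generated by $\rho$ and $-1$ acts freely on $H\setminus0$, and hence transitively on each six-element level set of $Q$. Thus $n(h)=\varphi(Q(h))$ for $h\ne0$, for some integers $\varphi(c)\equiv c$.

The Whitehead link has Alexander polynomial $(t_1-1)(t_2-1)$. The cores of the two surgeries are homologous to $\pm1$ and $\pm2$ times the respective meridians. Let $\chi$ be nontrivial on both meridians, with value $\zeta$ on the second. The Dehn filling formula for torsion \cite{Tu} gives
\[
|\hat t(\chi)|=\frac{|\zeta-1|}{|\zeta^2-1|}.
\]
So $|\hat t|^2$ sums to $6$ over the four nontrivial powers of $\chi$. This accounts for four of the six subgroups of order $5$ in the character group. Since $\rho$ permutes these subgroups in two orbits of size three, the same holds for all six. Parseval's formula then gives
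\[
\sum_s\big(n(s)-\bar n\big)^2=36,
\]
where $\bar n$ is the mean of $n$.

If the four integers $\varphi(c)$ were not consecutive, this sum would be at least $6\cdot\frac{35}4>36$. So they are $5j+1,\dots,5j+4$ for some $j$, and the sum equals $30+\frac{24}{25}(5j+\frac52)^2$. Hence $j=0$ or $j=-1$. These two cases differ by a change of sign, so we take $j=0$.

Finally, let $Q(h)=c\ne0$. On the five lines parallel to $h$, the form $Q$ is $cx^2+k$ with $k=0,2c,2c,3c,3c$. Summing squared differences along these lines gives $\|\Delta_hn\|^2=60,70,80,90$ for $c=1,2,3,4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:wweights}]
At a point of weight $1$, the function $\Delta_a\Delta_bn$ has sum zero and values in $\{1,-4\}$, so $\|\Delta_a\Delta_bn\|^2=100$. By \eqref{eq:var},
\[
2\sigma(a)+2\sigma(b)-\sigma(a+b)-\sigma(a-b)=10 .
\]
If $a=\pm b$, the left side is at least $15$. Otherwise the equation says that $n(a+b)+n(a-b)=2n(a)+2n(b)$. Here $n(a\pm b)$ is the least nonnegative residue of $n(a)+n(b)\pm1$, so $n(a)+n(b)\le3$. By (A), the class of every curve has $Q\in\{1,2\}$.

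Suppose $y$ has weight $2$ or $3$ and steps $(a,b)$, so that $B(a,b)=\pm2$. If $Q(a)Q(b)=2$, then the discriminant $B(a,b)^2-4Q(a)Q(b)=1$ is a nonzero square, contradicting anisotropy. This leaves two cases.

\smallskip
\emph{Case 1: $Q(a)=Q(b)=1$.} The discriminant vanishes, so $a=b$ in weight $2$ and $a=-b$ in weight $3$. As $Q(2b)=4$, property (B) excludes the weights $2,2,1$ on both curves. So all neighbors of $y$ have weight $1$.

Choose coordinates with $Q(x,z)=x^2+3z^2$ and $b=(1,0)$. Define $u$, $v$ and $E^\pm$ as in Step 1 of Lemma~\ref{lem:nodiagram}. Both $u$ and $v$ have the form $(3,z)$ with $z\ne0$, so $u+v$ has first coordinate $1$. For $z\ne0$, Lemma~\ref{lem:wtorsion} gives
\[
\begin{array}{c|rrrr}
&(0,0)&(3,z)&(1,0)&(1,z)\\\hline
E^+&-3&-3&-3&2\\
E^-&-3&2&12&2
\end{array}
\]
In weight $3$ we get $\Phi(-b,-b,u,v)=\pm5$, whereas (D) requires a multiple of $15$. In weight $2$ we get $\Phi(b,b,u,v)=0$ if $u+v=b$, and $5$ otherwise. So (D) forces $u+v=b$ and $B(u,v)=0$. But then $B(u,v)=1-2Q(u)\ne0$.

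\smallskip
\emph{Case 2: $Q(a)=Q(b)=2$.} Choose coordinates with $Q(x,z)=2(x^2+xz+z^2)$, $b=(0,1)$ and $a=\pm(1,0)$. An eastward step along the $\beta$ curve through $y$ has $Q=4x^2+2$ if its weight is $1$, and $Q=4x^2+3$ otherwise. Since $Q\in\{1,2\}$, every such step has $x=\pm1$. Three of these cannot sum to zero, so the curve has at least four points. The same holds for the $\alpha$ curve. Hence $y$ has weight $2$, $a=(1,0)$, and all neighbors of $y$ have weight $1$.

The steps at the eastern and southern neighbors are
\[
a'\in\{(1,1),(-1,2)\},\qquad b'\in\{(1,1),(2,-1)\}.
\]
The function $E=\Delta_a\Delta_b\sigma$ equals $-8$ at $0$. It equals $-3$ at $(1,1)$, $(-1,2)$ and $(2,-1)$, and equals $2$ at $(2,2)$, $(3,0)$ and $(0,3)$. So $\Phi(a,b,a',b')=E(a'+b')-2$.

If $a'+b'=(1,1)$, this is $-5$, whereas (D) requires a multiple of $10$. In the other three cases it is $0$, so (D) requires $B(a',b')=0$. But $B(a',b')=Q(a'+b')-2$ equals $2$, $1$ and $1$ in these cases. Thus no point has weight $2$ or $3$.
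\end{proof}

\end{document}
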